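\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Int{{\sf int}}
\newcommand\cl{{\sf cl}}
\newcommand\pr{{\sf pr}}
\newcommand\tp{{\sf tp}}
\newcommand\In{{\sf In}}
\newcommand\Out{{\sf Out}}
\newcommand\One{{\sf One}}
\newcommand\Nil{{\sf Nil}}
\newcommand{\dv}[1]{\mathfrak{#1}}
\newcommand\RO{\mathcal{RO}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\deve{{\sf DeVe}}
\newcommand\Mdeve{{\sf MDeVe}}
\newcommand\creg{{\sf CReg}}
\newcommand\LKHaus{{\sf LKHaus}}

\begin{document}

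\title{Axioms for maximal de Vries extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Completely regular spaces are dual to maximal de Vries extensions, where maximality is a universal property. Bezhanishvili, Morandi, and Olberding showed that for normal spaces this property can be replaced by an axiom. We give an axiom, involving two ideals, that does this for all completely regular spaces. A first-order fragment of it suffices for normal, pseudocompact, and strongly zero-dimensional spaces, and yields a duality for pseudocompact spaces. We then prove that no first-order axioms suffice in general: if $\lambda^{\aleph_0}=\lambda$ and $2^\lambda=\lambda^+$ for some infinite cardinal $\lambda$, then some maximal de Vries extension is elementarily equivalent to a non-maximal one. Under the same assumption, complete regularity is not a first-order property of closure algebras.
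\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of de Vries \cite{deV62} describes a compact Hausdorff space by its Boolean algebra of regular open sets together with a proximity. Bezhanishvili, Morandi, and Olberding \cite{BMO18a} extended this description to a compactification $X\subseteq Y$ by means of the de Vries extension $\RO(Y)\to\wp(X)$. In their duality, completely regular spaces correspond to maximal de Vries extensions. Maximality is not an axiom about the given extension, but a universal property comparing it with all compatible extensions. The later approach of Dimov, Ivanova-Dimova, and Tholen \cite{DIT19} rests on the same universal property.

For normal spaces more is known. In \cite[Thms.~3.2 and~3.5]{BMO18b} they are shown to be dual to the de Vries extensions satisfying one axiom, which implies maximality. This axiom is equivalent to a first-order sentence (Remark~\ref{rem: normal}). On the other hand, the duality for locally compact Hausdorff spaces in \cite[Thm.~4.9]{BMO18b} keeps maximality as a hypothesis. Our purpose is to determine how far the result for normal spaces extends. We introduce an axiom about pairs of ideals, and call the extensions satisfying it \emph{Urysohn}. Restricting it to certain definable ideals gives a single first-order sentence, and we call the extensions satisfying this sentence \emph{weakly Urysohn}. For our negative result we use the following hypothesis:
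\begin{equation}
\mbox{There is an infinite cardinal $\lambda$ with $\lambda^{\aleph_0}=\lambda$ and $2^\lambda=\lambda^+$.}\tag{H}
\end{equation}

\begin{theorem}\label{thm: main}
\begin{enumerate}
\item[]
\item A de Vries extension is maximal iff it is Urysohn.
\item Let $X$ be a topological sum of completely regular spaces, each of which is normal, pseudocompact, or strongly zero-dimensional. The de Vries extension of a compactification of $X$ is maximal iff it is weakly Urysohn.
\item Assume \emph{(H)}. There are two elementarily equivalent de Vries extensions of which exactly one is maximal.
\end{enumerate}
\end{theorem}

Hypothesis (H) follows from the generalized continuum hypothesis. It also follows from the singular cardinal hypothesis, with $\lambda=\beth_{\omega_1}$, so its failure has large cardinal strength (see \cite[Chs.~5 and~18]{Jec03}). In particular, if ZFC is consistent, then it cannot prove that any set of first-order sentences characterizes maximality. We do not know whether (H) can be removed from (3).

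It is well known that the Stone-\v{C}ech proximity can be described by interpolating families indexed by the rationals; see \cite{BM80} for frames, \cite[Sec.~7]{BMO18b} for Dimov algebras, and \cite{MRR26} for McKinsey--Tarski algebras. What (1) adds is that two ideals can replace such a family, and this is what makes (2) possible. Most of our work goes into (3), which belongs to first-order topology in the sense of \cite{HJRT77,Ban84}, except that quantifiers range over all subsets of a space. Several ideas in its proof are borrowed. Using one coordinate for each subset of a closed discrete set goes back to Bing's Example~G \cite{Bin51}, building ultrafilters along an independent family to Kunen \cite{Kun72}, and density in a tail of a product to Hajnal and Juh\'asz \cite{HJ74}. Ultrafilters of open subsets of Cantor cubes are used in a related way by Dow and van Mill \cite{DvM82}.

We proceed as follows. Section~2 contains the background. Sections~3 and~4 prove (1) and (2), and derive dualities for completely regular, locally compact Hausdorff, and pseudocompact spaces in which maximality is not mentioned. In Section~5 we construct certain systems of ultrafilters on unions of finite cycles. In Section~6 we show that a first-order sentence about such a system cannot distinguish cycles of a suitable fixed length from cycles whose lengths tend to infinity. In Section~7 we deduce (3), and show that complete regularity is not first-order either.

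\section{De Vries extensions}

In this section we fix notation and state the known facts we rely on. Completely regular spaces and compactifications are assumed to be Hausdorff.

\subsection{Maximal de Vries extensions and Stone-\v{C}ech compactifications}

A \emph{de Vries extension} is a 1-1 de Vries morphism $\alpha:\dv A\to\dv B$ from a de Vries algebra $\dv A=(A,\prec)$ to a complete atomic Boolean algebra with proximity $\le$, such that each element of $\dv B$ is a join of meets from $\alpha[\dv A]$. It is \emph{maximal} if every de Vries extension into $\dv B$ with the same image factors through $\alpha$ in the category of de Vries algebras. We write $\deve$ for the category of de Vries extensions, $\Mdeve$ for its full subcategory of maximal ones, and $\creg$ for the category of completely regular spaces. We use these notions only through the next theorem.

\begin{theorem}[{\cite[Lem.~4.1 and Thms.~3.3, 5.9, 6.4, 6.9]{BMO18a}}]\label{thm: BMO}
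\begin{enumerate}
\item[]
\item Let $Y$ be a compactification of $X$, and for $U,U'\in\RO(Y)$ let $U\prec U'$ mean $\cl_Y(U)\subseteq U'$. Then $U\mapsto U\cap X$ is a de Vries extension $\RO(Y)\to\wp(X)$, and maps $\RO(Y)$ isomorphically onto $\RO(X)$. Up to isomorphism, every de Vries extension arises in this way.
\item This extension is maximal iff $Y$ is equivalent to $\beta X$.
\item Sending $X$ to the extension of $\beta X$ is a dual equivalence between $\creg$ and $\Mdeve$.
\end{enumerate}
\end{theorem}

We may therefore assume that $\dv A=\RO(X)$, that $\dv B=\wp(X)$, and that $\alpha$ is the inclusion. Then $a\prec a'$ iff $a$ and $X\setminus a'$ have disjoint closures in $Y$. The elements
\[
\overline a=\lnot\alpha(\lnot a)\quad\mbox{and}\quad\partial a=\overline a\wedge\lnot\alpha(a)
\]
of $\dv B$ are the closure and the boundary of $a$ in $X$. From Theorem~\ref{thm: BMO}(2) and \cite[Cor.~3.6.2]{Eng89} we obtain:

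\begin{lemma}\label{lem: max}
The extension $\alpha$ is maximal iff $f^{-1}(0)$ and $f^{-1}(1)$ have disjoint closures in $Y$ for every continuous $f:X\to[0,1]$.
\end{lemma}

A completely regular space $X$ is \emph{strongly zero-dimensional} if for every such $f$ there is a clopen set containing $f^{-1}(0)$ and missing $f^{-1}(1)$.

\subsection{First-order properties}

We regard a de Vries extension as a two-sorted structure, consisting of the Boolean algebras $A$ and $B$, the relation $\prec$, and the map $\alpha$. Thus, a first-order sentence may quantify over regular open sets and over arbitrary subsets of $X$.

\begin{remark}\label{rem: normal}
The normality axiom of \cite[Def.~3.1]{BMO18b} mentions a round filter $F$ and a round ideal $I$ only through $\bigwedge\alpha[F]$ and $\bigvee\alpha[I]$. By \cite[Lem.~2.10]{BMO18b}, these range over the closed and the open subsets of $X$. So the axiom says that if $b\le b'$, with $b$ closed and $b'$ open, then $b\le\alpha(a)$ and $\alpha(a')\le b'$ for some $a\prec a'$. This is first-order, because $b'$ is open iff each atom below $b'$ is below some $\alpha(c)\le b'$.
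\end{remark}

For structures in a finite language of relations and constants, $\equiv_n$ means that the second player wins the Ehrenfeucht--Fra\"iss\'e game with $n$ rounds. Two structures are elementarily equivalent iff they are related by $\equiv_n$ for all $n$. Given an interpretation and $n$, there is $n'$ such that $\equiv_{n'}$ between two structures implies $\equiv_n$ between the structures interpreted in them (see \cite[Secs.~3.3 and~5.3]{Hod93}).

We view the \emph{closure algebra} of a space $X$ as $\wp(X)$ with the relations $S\subseteq T$ and $T=\cl(S)$, and write $X\equiv_n X'$ if the closure algebras are related by $\equiv_n$. If $X_i\equiv_n X_i'$ for all $i$, then playing in each summand separately shows that $\bigoplus X_i\equiv_n\bigoplus X_i'$.

\section{Urysohn de Vries extensions}

In this section we characterize maximality by an axiom. The idea is to use two ideals to color boundaries, and to ask that sets can be interpolated with alternating colors.

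\begin{definition}\label{def: Urysohn}
Let $\alpha:\dv A\to\dv B$ be a de Vries extension and let $I,J$ be ideals of $\dv A$, not necessarily round or proper.
\begin{enumerate}
\item We call $a\in\dv A$ \emph{$I$-bounded} if $\partial a\le\overline c$ for some $c\in I$.
\item We write $a\lhd_{I,J}a'$ if $\overline a\le\alpha(a')$, $a$ is $I$-bounded, and $a'$ is $J$-bounded.
\item The pair $(I,J)$ \emph{alternates} if whenever $a\lhd_{I,J}a'$, there are $c,d\in\dv A$ with $a\lhd_{I,J}c\lhd_{J,I}d\lhd_{I,J}a'$.
\item We call $\alpha$ \emph{Urysohn} if $a\lhd_{I,J}a'$ implies $a\prec a'$ for every alternating pair $(I,J)$.
\end{enumerate}
\end{definition}

Let $G_0$ and $G_1$ be the unions of the open intervals removed at the even and at the odd steps in the construction of the middle-thirds Cantor set.

\begin{lemma}\label{lem: Cantor}
For a continuous $f:X\to[0,1]$ and $i=0,1$, let $I_i=\{c\in\RO(X)\mid\cl(f[c])\subseteq G_i\}$. Then $(I_0,I_1)$ is an alternating pair of ideals, and there are $a\lhd_{I_0,I_1}a'$ with $f^{-1}(0)\subseteq a$ and $a'\cap f^{-1}(1)=\varnothing$.
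\end{lemma}

\begin{proof}
Since $c\vee d\subseteq\overline c\cup\overline d$ and $f[\overline c]\subseteq\cl(f[c])$, each $I_i$ is an ideal. Moreover,
\begin{equation}\label{eq: bounded}
a\mbox{ is $I_i$-bounded iff }\cl(f[\partial a])\subseteq G_i.
\end{equation}
Indeed, one implication is clear. For the other, take an open $O\supseteq\cl(f[\partial a])$ with $\cl(O)\subseteq G_i$, and use $c=\Int(\cl(f^{-1}(O)))$.

Let $a\lhd_{I_0,I_1}a'$, and put $K=\cl(f[\partial a])\subseteq G_0$ and $K'=\cl(f[\partial a'])\subseteq G_1$. The compact set $K$ is covered by finitely many components of $G_0$. The closure of such a component misses $K'$, and each of its endpoints is approached from outside by points of $G_0$ and by points of $G_1$. Enlarging these components twice, we find open $O,O'\subseteq\mathbb R$ with
\[
K\subseteq O,\qquad\cl(O)\subseteq O',\qquad\cl(O')\cap K'=\varnothing,
\]
whose boundaries are finite subsets of $G_1$ and of $G_0$, respectively. For $P\in\{O,O'\}$, consider the open set $U_P=a\cup(a'\cap f^{-1}(P))$. Since $\partial a\subseteq a'\cap f^{-1}(P)$ and $\partial a'$ misses $f^{-1}(\cl(P))$, we have
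\[
\overline a\subseteq U_P\subseteq\cl(U_P)\subseteq a\cup\big(a'\cap f^{-1}(\cl(P))\big).
\]
Therefore, $\cl(U_O)\subseteq U_{O'}$, $\cl(U_{O'})\subseteq a'$, and $f$ maps the boundary of $U_P$ into that of $P$. By (\ref{eq: bounded}), $c=\Int(\cl(U_O))$ and $d=\Int(\cl(U_{O'}))$ are as in Definition~\ref{def: Urysohn}(3).

For the last assertion, choose $t<t'$ with $t\in G_0$ and $t'\in G_1$, and let $a=\Int(\cl(f^{-1}[0,t)))$ and $a'=\Int(\cl(f^{-1}[0,t')))$.
\end{proof}

\begin{theorem}\label{thm: Urysohn}
A de Vries extension is maximal iff it is Urysohn.
\end{theorem}

\begin{proof}
An Urysohn extension is maximal by Lemmas~\ref{lem: max} and~\ref{lem: Cantor}. Conversely, let $\alpha$ be maximal, let $(I,J)$ alternate, and let $a\lhd_{I,J}a'$. Since $c\lhd_{J,I}d$ iff $\lnot d\lhd_{I,J}\lnot c$, the pair $(J,I)$ alternates too. Repeated interpolation gives regular open sets $a_q$, indexed by the triadic rationals in $[0,1]$, with $a_0=a$, $a_1=a'$, and $\overline{a_q}\subseteq a_{q'}$ for $q<q'$. As in Urysohn's lemma, they define a continuous $f:X\to[0,1]$ that is $0$ on $a$ and $1$ off $a'$. Thus, $a\prec a'$ by Lemma~\ref{lem: max}.
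\end{proof}

By \cite[Thm.~4.9]{BMO18b}, the category $\LKHaus$ of locally compact Hausdorff spaces is dual to that of the maximal extensions that are locally compact in the sense of \cite[Def.~4.5]{BMO18b}. Together with Theorems~\ref{thm: BMO}(3) and~\ref{thm: Urysohn}, this gives:

\begin{corollary}
The categories $\creg$ and $\LKHaus$ are dually equivalent to the full subcategories of $\deve$ consisting of Urysohn extensions and of locally compact Urysohn extensions, respectively.
\end{corollary}

\section{Weakly Urysohn and pseudocompact de Vries extensions}

In this section we show that for many spaces the ideals in the Urysohn axiom can be replaced by elements of $\dv B$. For $b\in\dv B$, let $I(b)$ be the ideal $\{c\in\dv A\mid\overline c\le b\}$.

\begin{definition}
Let $\alpha:\dv A\to\dv B$ be a de Vries extension.
\begin{enumerate}
\item We call $\alpha$ \emph{weakly Urysohn} if it satisfies Definition~\ref{def: Urysohn}(4) for all alternating pairs of the form $(I(b_0),I(b_1))$.
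\item We call $\alpha$ \emph{pseudocompact} if $\bigwedge\overline{a_n}\ne0$ for each decreasing sequence of nonzero $a_n\in\dv A$.
\end{enumerate}
\end{definition}

Being weakly Urysohn is expressed by one first-order sentence. A completely regular space is pseudocompact iff the closures of every decreasing sequence of nonempty open sets have a common point \cite[Thm.~3.10.23]{Eng89}. Hence, $\alpha$ is pseudocompact iff $X$ is.

\begin{theorem}\label{thm: weak}
Let $X$ be a topological sum of completely regular spaces, each of which is normal, pseudocompact, or strongly zero-dimensional. The de Vries extension of a compactification of $X$ is maximal iff it is weakly Urysohn.
\end{theorem}

\begin{proof}
One implication follows from Theorem~\ref{thm: Urysohn}. For the other, let $f:X\to[0,1]$ be continuous. By Lemma~\ref{lem: max}, it is enough to find $b_0,b_1\subseteq X$ such that $(I(b_0),I(b_1))$ alternates, and $a\lhd_{I(b_0),I(b_1)}a'$ with $f^{-1}(0)\subseteq a$ and $a'\cap f^{-1}(1)=\varnothing$. These requirements do not involve $\prec$, and they hold in a sum if they hold in each summand. So we may assume there is only one summand.

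If $X$ is normal, let $b_0=b_1=X$. The relation in question is then $\overline a\subseteq a'$, which interpolates by normality, and we take $a,a'$ from Lemma~\ref{lem: Cantor}.

If $X$ is strongly zero-dimensional, let $b_0=b_1=\varnothing$. The relation is then inclusion between clopen sets, and we let $a=a'$ be a clopen set separating $f^{-1}(0)$ from $f^{-1}(1)$.

If $X$ is pseudocompact, let $b_i=f^{-1}(G_i)$. For $c\in\RO(X)$ and $t\in\cl(f[c])$, the open sets $c\cap f^{-1}(t-\frac1n,t+\frac1n)$ are nonempty and decrease. A common point of their closures lies in $\overline c$ and is mapped to $t$. Therefore, $\cl(f[c])=f[\overline c]$. Thus, $I(b_i)=I_i$, and Lemma~\ref{lem: Cantor} applies.
\end{proof}

\begin{corollary}
The category of pseudocompact completely regular spaces is dually equivalent to the full subcategory of $\deve$ consisting of pseudocompact weakly Urysohn extensions.
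\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm: BMO}(3) and~\ref{thm: weak}.
\end{proof}

\section{Generic systems of ultrafilters}

In this section we construct the objects from which our counterexamples are made. Fix integers $\ell_k\ge2$ for $k\in\omega$, and let $L_k$ be the cycle $\mathbb Z/\ell_k\mathbb Z$. Given disjoint sets $N_k$ of the same infinite cardinality, put
\[
N=\bigcup\nolimits_k N_k\quad\mbox{and}\quad V=\bigcup\nolimits_k(N_k\times L_k).
\]
We call $x\in N_k$ a \emph{node of level $k$} and write $L_x=L_k$. For $S\subseteq V$ and $W\subseteq N$, let
\begin{gather*}
S_x=\{j\mid(x,j)\in S\},\qquad\pr(S)=\{x\mid S_x\ne\varnothing\},\\
V_W=\{(x,j)\in V\mid x\in W\}.
\end{gather*}
A \emph{marked node} is a pair $(x,H)$ with $\varnothing\ne H\subseteq L_x$. It \emph{lies in} $S$ if $H\subseteq S_x$.

Let $Z$ be a set with a proper ideal containing the finite sets. We call the members of the ideal \emph{small} and the other subsets of $Z$ \emph{large}. Given ultrafilters $w_z$ on $V$ for $z\in Z$, put
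\[
h(S)=\{z\mid S\in w_z\}\quad\mbox{and}\quad\cF=\{S\subseteq V\mid Z\setminus h(S)\mbox{ is small}\}.
\]
Then $h:\wp(V)\to\wp(Z)$ is a Boolean homomorphism and $\cF$ is a filter. A set $\cD$ of marked nodes is \emph{persistent} if for each $S\in\cF$ some member of $\cD$ lies in $S$.

\begin{definition}
The above data form a \emph{generic system} for $(\ell_k)$ provided:
\begin{enumerate}
\item[(G1)] $h$ is onto, and $h(V_{N_k})=\varnothing$ for each $k$.
\item[(G2)] For each small $E\subseteq Z$ there are $W\subseteq N$ and $T\subseteq V_W$ such that $h(T)=h(V_W)=E$ and $|T_x|=1$ for all $x\in W$.
\item[(G3)] $\{(x,L_x)\mid x\in N\}$ is persistent.
\item[(G4)] If $\cD_1,\dots,\cD_m$ are persistent, then there are $M\in\cF$ and disjoint $W_1,\dots,W_m\subseteq N$ such that $\{(x,M_x)\mid x\in W_i\}$ is a persistent subset of $\cD_i$ for each $i$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm: generic}
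Assume \emph{(H)}. There is a generic system for each sequence $(\ell_k)$.
\end{theorem}

The proof occupies the rest of the section. Fix $\lambda$ as in (H) and put $\theta=\lambda^+=2^\lambda$.

\subsection{Nodes and small sets}

Let $N_k$ be a copy of the product of finite discrete spaces
\[
\big(\wp(L_k)\times\{0,\dots,k\}\big)^\theta,
\]
and write the $\gamma$th coordinate of a node $x$ as $(x_\gamma,x^\gamma)$. We topologize $N$ and $V$ as sums, with each $L_k$ discrete. A subset of $N$ or $V$ is \emph{supported by} $a\subseteq\theta$ if membership in it is unaffected by changing the coordinates of the node outside $a$.

For $\delta\le\theta$, let $\cO_\delta$ be the lattice of open subsets of $V$ supported by some countable subset of $\delta$, and put $\cO=\cO_\theta$. If $\delta<\theta$, then $|\cO_\delta|\le\lambda^{\aleph_0}=\lambda$. If $\delta$ has uncountable cofinality, then $\cO_\delta=\bigcup_{\eta<\delta}\cO_\eta$. For $G\in\cO$, let
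\[
G^{[\delta]}=\{(x,j)\mid(y,j)\in G\mbox{ for some $y$ of the same level with }y|_\delta=x|_\delta\}.
\]
Then $G\subseteq G^{[\delta]}\in\cO_\delta$, and a member of $\cO_\delta$ meets $G$ iff it meets $G^{[\delta]}$.

An \emph{ultrafilter of} $\cO_\delta$ is a maximal subfamily $w$ with the finite intersection property. A member of $\cO_\delta$ belongs to $w$ iff it meets every member of $w$. In particular, if $G\in w$, $G'\in\cO_\delta$, and $G\subseteq\cl(G')$, then $G'\in w$. Also, for each $G\in\cO_\delta$ exactly one of $G$ and $V\setminus\cl(G)$ is in $w$.

An \emph{instruction at} $\delta<\theta$ is a countable subfamily of $\cO_\delta$. There are at most $\lambda$ of these. A \emph{condition} is a function $p$ on a countable subset of $\theta$ such that each $p(\delta)$ is an instruction at $\delta$. By the Engelking--Kar\l owicz theorem \cite{EK65}, since $\lambda^{\aleph_0}=\lambda$, there are $\lambda$ functions $2^\lambda\to\lambda$ such that every countable partial function extends to one of them. We can therefore fix a set $Z$ of at most $\lambda$ functions $z$ on $\theta$ such that each $z(\delta)$ is an instruction at $\delta$ and each condition extends to a member of $Z$.

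We call $E\subseteq Z$ \emph{$\eta$-dense} if each condition whose domain misses $\eta$ extends to a member of $E$. We call $E$ \emph{small} if it is $\eta$-dense for no $\eta<\theta$.

\begin{lemma}\label{lem: small}
Let $E$ be $\eta$-dense, let $p$ be a condition whose domain misses $\eta$, and let $D_0,D_1,\dots$ be small. Then $p$ extends to a member of $E\setminus\bigcup D_n$. Consequently, the small sets form a proper $\sigma$-ideal containing the finite sets.
\end{lemma}

\begin{proof}
Choose conditions $p_n$ recursively so that no member of $D_n$ extends $p_n$, and the domain of $p_n$ lies above $\eta$ and above the domains of $p,p_0,\dots,p_{n-1}$. Any member of $E$ extending $p\cup\bigcup p_n$ is as required. It follows that $\bigcup D_n$ is small. Clearly singletons and subsets of small sets are small, and $Z$ is $0$-dense.
\end{proof}

\subsection{The ultrafilters}

Enumerate $\wp(Z)$ as $\{E_\gamma\mid\gamma<\theta\}$ so that $E_\gamma=Z$ whenever $\gamma$ has uncountable cofinality. The $\gamma$th coordinate will code $E_\gamma$. Consider the clopen sets
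\begin{align*}
\In_\gamma&=\{(x,j)\mid j\in x_\gamma\},&\Out_\gamma&=\{(x,j)\mid j\notin x_\gamma\},\\
\One_\gamma&=\{(x,j)\mid x_\gamma=\{j\}\},&\Nil_\gamma&=\{(x,j)\mid x_\gamma=\varnothing\}.
\end{align*}
If $E_\gamma$ is large, let $C_{\gamma,z}$ be $\In_\gamma$ for $z\in E_\gamma$ and $\Out_\gamma$ otherwise. If $E_\gamma$ is small, let $C_{\gamma,z}$ be $\One_\gamma$ for $z\in E_\gamma$ and $\Nil_\gamma$ otherwise. In all cases $C_{\gamma,z}^{[\gamma]}=V$.

For $z\in Z$ we define ultrafilters $w_z^\delta$ of $\cO_\delta$ by recursion on $\delta<\theta$. The \emph{required sets} at stage $\delta$ are:
\begin{itemize}
\item the sets $V\setminus V_{N_k}$, $k\in\omega$, if $\delta=0$;
\item $C_{\gamma,z}$ and the members of $w_z^\gamma$, if $\delta=\gamma+1$;
\item the members of $\bigcup_{\eta<\delta}w_z^\eta$, if $\delta$ is a limit.
\end{itemize}
They have the finite intersection property. Let $w_z^\delta$ be an ultrafilter containing them, chosen to contain the instruction $z(\delta)$ as well whenever this is possible. Then $w_z=\bigcup_\delta w_z^\delta$ is an ultrafilter of $\cO$, and $w_z\cap\cO_\delta=w_z^\delta$.

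The next lemma is the key step. It shows that instructions can steer $w_z$ into a given set, whatever the coding demands on the way. We say that $G\subseteq V$ \emph{covers} $W\subseteq N$ if $W\subseteq\cl(\pr(G))$.

\begin{lemma}\label{lem: steer}
Let $\eta<\theta$, let $W\subseteq N$ be open and supported by $\eta$, and let $G\in\cO$ cover $W$. Then there are $R\in\cO_\eta$, a condition $p$ whose domain misses $\eta+1$, and a small set $D$ such that:
\begin{enumerate}
\item $R\subseteq G^{[\eta]}$ and $R$ covers $W$.
\item If $z\in Z\setminus D$ extends $p$ and $R\in w_z$, then $G\in w_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in\cO$ and $\gamma<\theta$, define $Q_\gamma U\in\cO_\gamma$ by
\[
Q_\gamma U=\begin{cases}(U\cap\In_\gamma)^{[\gamma]}\cap(U\cap\Out_\gamma)^{[\gamma]}&\mbox{if $E_\gamma$ is large},\\(U\cap\Nil_\gamma)^{[\gamma]}&\mbox{if $E_\gamma$ is small}.\end{cases}
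\]
The operator $Q_\gamma$ is monotone, $Q_\gamma U\subseteq U^{[\gamma]}$, and $Q_\gamma(U^{[\delta]})=Q_\gamma U$ for $\delta>\gamma$.

\begin{claim}\label{claim: diagonal}
If $\gamma\ge\eta$ and $U$ covers $W$, then $Q_\gamma U$ covers $W$.
\end{claim}

\begin{proof}[Proof of the Claim]
We may assume that $U=U^{[\gamma+1]}$. Call $y$ a \emph{variant} of $x$ if they have the same level and differ at most at $\gamma$. The open set $W\cap\pr(U)$ is dense in $W$. On each level, the finitely many permutations of the values of the $\gamma$th coordinate induce homeomorphisms preserving $W$. Hence, the nodes $x\in W$ all of whose variants are in $\pr(U)$ are dense in $W$. We show that each such $x$ is in $\pr(Q_\gamma U)$.

If $E_\gamma$ is small, use a variant $y$ with $y_\gamma=\varnothing$. If $E_\gamma$ is large, take a variant $y$ with
\[
y_\gamma=\{j\in L_x\mid(x,j)\notin(U\cap\In_\gamma)^{[\gamma]}\},
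\]
and choose $j$ with $(y,j)\in U$. If $j\in y_\gamma$, then $(y,j)\in U\cap\In_\gamma$, contrary to the definition of $y_\gamma$. So $j\notin y_\gamma$. This gives both $(x,j)\in(U\cap\In_\gamma)^{[\gamma]}$ and $(y,j)\in U\cap\Out_\gamma$. Thus, $(x,j)\in Q_\gamma U$.
\end{proof}

Let $a$ be a countable set supporting $G$, and write $a\setminus\eta$ as the union of finite sets $F_0\subseteq F_1\subseteq\cdots$. For $\eta\le\delta<\theta$, list $F_n\setminus\delta$ as $\gamma_1<\dots<\gamma_r$ and put
\[
G^n_\delta=(Q_{\gamma_1}\cdots Q_{\gamma_r}G)^{[\delta]}.
\]
This open set is supported by $a\cap\delta$, and covers $W$ by Claim~\ref{claim: diagonal}. The properties of $Q_\gamma$ noted above show that inserting a further operator can only shrink it, and give:
\begin{enumerate}
\item[(a)] $G^{n+1}_\delta\subseteq G^n_\delta\subseteq G^{[\delta]}$.
\item[(b)] $G^n_\gamma=Q_\gamma G^n_{\gamma+1}$ for $\gamma\in F_n$.
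\item[(c)] If $\eta\le\delta'<\delta$ and $F_n$ misses $[\delta',\delta)$, then $G^n_{\delta'}=(G^n_\delta)^{[\delta']}$. If $a$ misses $[\delta',\delta)$, then $G^n_{\delta'}=G^n_\delta$.
\end{enumerate}

Put $K=\bigcap_n\cl(G^n_\eta)$ and $R=G^{[\eta]}\cap\Int(K)\in\cO_\eta$. For $x\in W$, the sets $(\cl(G^n_\eta))_x$ are finite, nonempty, and decreasing, so $K_x\ne\varnothing$. Thus, $W\cap N_k$ is covered by the finitely many closed sets $\{x\in N_k\mid(x,j)\in K\}$, and so $\Int(K)$ covers $W$. Since $K\subseteq\cl(G^{[\eta]})$, the set $R$ is dense in $\Int(K)$. This proves (1).

Let the domain of $p$ consist of the ordinals $\gamma+1$ with $\gamma\in a\setminus\eta$ and the limit ordinals $\delta>\eta$ in which $a\cap\delta$ is cofinal. This set is countable. Put $p(\delta)=\{G^n_\delta\mid n\in\omega\}$. Let $D$ be the union of those $E_\gamma$, $\gamma\in a$, that are small. Suppose that $z\notin D$ extends $p$ and $R\in w_z$. We show by induction on $\delta\ge\eta$ that $G^n_\delta\in w_z$ for all $n$.

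For $\delta=\eta$ this holds because $R\subseteq\cl(G^n_\eta)$. If $\delta>\eta$ is not in the domain of $p$, it follows from the second part of (c). If $\delta$ is in the domain of $p$, it is enough to see that the instruction $z(\delta)$ can be followed. By (a), this means that for all sufficiently large $n$ the set $G^n_\delta$ meets each finite intersection of required sets.

First let $\delta=\gamma+1$, and let $n$ be so large that $\gamma\in F_n$. Since $z\notin D$, (b) gives $G^n_\gamma\subseteq(G^n_\delta\cap C_{\gamma,z})^{[\gamma]}$. Each member of $w_z^\gamma$ meets $G^n_\gamma$, and hence meets $G^n_\delta\cap C_{\gamma,z}$. Next let $\delta$ be a limit, and let $U\in w_z^{\delta'}$ with $\delta'<\delta$. We may assume that $\delta'\ge\eta$ and that $F_n$ misses $[\delta',\delta)$. Then $U$ meets $G^n_{\delta'}=(G^n_\delta)^{[\delta']}$, and hence meets $G^n_\delta$. This completes the induction. Since $G^n_\delta=G$ once $a\subseteq\delta$, we obtain (2).
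\end{proof}

\subsection{Verification of the axioms}

We first extend each $w_z$ to all subsets of $V$. The map $W\mapsto\Int(\cl(W))$ is a Boolean homomorphism from the algebra of subsets of $N$ with nowhere dense boundary to $\RO(N)$. As $\RO(N)$ is complete, Sikorski's extension theorem extends it to a homomorphism $\pi:\wp(N)\to\RO(N)$. Call $W\subseteq N$ \emph{null} if $\pi(W)=\varnothing$. Nowhere dense sets are null, and nonempty open sets are not. Since $\pi(W\cap N_k)=\pi(W)\cap N_k$, a set that is null on each level is null.

Each $W$ differs from $\pi(W)$ by a null set. Since $N$ satisfies the countable chain condition, $\pi(W)$ has a dense subset that is a countable union of basic open sets. So $W$ differs by a null set from a countably supported open set. Therefore, each $S\subseteq V$ is \emph{represented} by some $G\in\cO$, in the sense that $S_x=G_x$ for all $x$ outside a null set. Any two representatives of $S$ have the same closure, so we may declare that $S\in w_z$ iff $G\in w_z$. If $G,G'$ represent $S,S'$, then $G\cap G'$ represents $S\cap S'$ and $V\setminus\cl(G)$ represents $V\setminus S$. Thus, $w_z$ becomes an ultrafilter on $V$, and $h(V_W)=\varnothing$ for each null $W$.

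\begin{proof}[Proof of Theorem~\ref{thm: generic}]
(G1). The sets required at stage $0$ give $h(V_{N_k})=\varnothing$. Since $\One_\gamma\subseteq\In_\gamma$ and $\Nil_\gamma\subseteq\Out_\gamma$, we have $h(\In_\gamma)=E_\gamma$ for every $\gamma$.

(G2). If $E=E_\gamma$ is small, take $T=\One_\gamma$ and $W=\pr(T)$, and note that $V_W$ misses $\Nil_\gamma$.

(G3). Suppose that $S\in\cF$ and $S_x\ne L_x$ for all $x$. A representative $G$ of $V\setminus S$ covers $N$. Let $R,p,D$ be given by Lemma~\ref{lem: steer} with $\eta=0$ and $W=N$. By Lemma~\ref{lem: small}, some $z\in h(S)\setminus D$ extends $p$ and has $z(0)=\{R\}$. Since $R$ meets every level, this instruction is followed. Hence, $G\in w_z$, contradicting $S\in w_z$.

(G4). Altering the $\cD_i$ over a null set of nodes does not affect persistence, and this null set can be removed from the $W_i$ at the end. So we may assume that each of the countably many sets $\{x\in N_k\mid(x,H)\in\cD_i\}$ is open and countably supported.

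For each $\delta<\theta$, since $|\cO_\delta|\le\lambda$, there is $\delta^*<\theta$ such that each large set $h(U)$ with $U\in\cO_\delta$ is $\delta^*$-dense. Choose $\mu<\theta$ of cofinality $\omega_1$ that is closed under $\delta\mapsto\delta^*$ and supports all the sets in the previous paragraph. Then
\begin{equation}\label{eq: dichotomy}
h(U)\mbox{ is small or $\mu$-dense for each }U\in\cO_\mu.
\end{equation}
Since $E_\mu=Z$, the set $M=\In_\mu$ is in $\cF$, and $M_x=x_\mu$. Let
\[
W_i=\{x\mid x^\mu=i\mbox{ and }(x,x_\mu)\in\cD_i\}.
\]
These sets are disjoint, open, and supported by $\mu+1$. It remains to prove persistence.

Suppose that $S\in\cF$ and $M_x\not\subseteq S_x$ for all $x\in W_i$. A representative $G\subseteq M$ of $M\setminus S$ covers $W_i$. Let $R,p,D$ be given by Lemma~\ref{lem: steer} with $\eta=\mu+1$ and $W=W_i$. Then $R\subseteq M$, and $W_i\setminus\pr(R)$ is nowhere dense. So is the set $B$ of nodes that differ from a member of $W_i\setminus\pr(R)$ at most at $\mu$.

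Let $(x,H)\in\cD_i$, where $x\notin B$ has level at least $i$. Changing the $\mu$th coordinate of $x$ to $(H,i)$ gives a node $y\in W_i$, and $y\in\pr(R)$ because $x\notin B$. If $(y,j)\in R$, then $j\in H$ since $R\subseteq M$, and $(x,j)\in R^{[\mu]}$. Consequently, no member of $\cD_i$ lies in
\[
V\setminus\Big(R^{[\mu]}\cup V_B\cup\bigcup\nolimits_{k<i}V_{N_k}\Big).
\]
As $\cD_i$ is persistent, this set is not in $\cF$. Therefore, $h(R^{[\mu]})$ is large, and so it is $\mu$-dense by (\ref{eq: dichotomy}).

By Lemma~\ref{lem: small}, some $z\in(h(R^{[\mu]})\cap h(S))\setminus D$ extends $p$ and has $z(\mu+1)=\{R\}$. This instruction is followed, since $R\subseteq M=C_{\mu,z}$ and $R$ meets every member of $w_z^\mu$. Hence, $G\in w_z$, contradicting $S\in w_z$.
\end{proof}

\section{Elementary equivalence of generic systems}

In this section we show that a first-order sentence about a generic system sees only a bounded amount of information about its cycles. Define $s:V\to V$ by $s(x,j)=(x,j+1)$, and let $\cM$ be $\wp(V)$ with the relations
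\[
S\subseteq T,\qquad s[S]\subseteq T,\qquad h(S)=\varnothing.
\]
A \emph{coloring} is a map $c:V\to\Sigma$ into a finite set. It induces a coloring $c_x$ of each $L_x$. We write $(\cM,c)$ for $\cM$ with a constant for $c^{-1}(\Sigma_0)$ for each $\Sigma_0\subseteq\Sigma$. A \emph{refinement} of $c$ is a coloring $d:V\to\Sigma\times\{0,1\}$ with first component $c$. Refinements of $c_x$ are defined in the same way.

Let $r\ge2$. For a coloring $u$ of a cycle $L$ and $H\subseteq L$, the \emph{$r$-types} $\tp_r(u)$ and $\tp_r(u,H)$ are the sets of monadic second-order sentences of quantifier rank at most $r$ that hold in $L$ with its successor relation and the indicated unary predicates. For fixed $\Sigma$ there are finitely many $r$-types. We use the following standard property.
\begin{enumerate}
\item[(T)] If two such structures have the same $(r+1)$-type, then each subset of one can be matched by a subset of the other so that the expanded structures have the same $r$-type.
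\end{enumerate}

Fix a coloring $c$. The $r$-type of a marked node $(x,H)$ is $\tp_r(c_x,H)$, and a type is \emph{persistent for $c$} if the marked nodes of this type form a persistent set. The \emph{$r$-label} of a node $x$ is $\tp_r(c_x)$. The \emph{$r$-label} of $z\in Z$ is the unique $\tau$ for which $S_\tau=\{(x,j)\mid\tp_r(c_x,\{j\})=\tau\}$ is in $w_z$.

\begin{remark}\label{rem: types}
\begin{enumerate}
\item[]
\item Since there are finitely many $r$-types, there is $S\in\cF$ such that every marked node lying in $S$ has a persistent $r$-type. We call such an $S$ \emph{$r$-safe for $c$}. It follows that the persistent types of lower rank are exactly the restrictions of the persistent $r$-types.
\item The set $h(S_\tau)$ is large iff $S_\tau$ meets every member of $\cF$. Thus, $\tau$ labels a large subset of $Z$ iff $\tau$ is persistent and says that $H$ is a singleton.
\end{enumerate}
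\end{remark}

We now compare two generic systems, possibly for different sequences, and use primes for the second. Two cardinals \emph{agree up to $r$} if they are equal or both at least $r$.

\begin{definition}
For colorings $c:V\to\Sigma$ and $c':V'\to\Sigma$, we write $c\approx_r c'$ provided:
\begin{enumerate}
\item The same $r$-types are persistent for $c$ and $c'$.
\item For each $r$-label, the numbers of elements of $Z$ and $Z'$ carrying it agree up to $r$.
\item For each $r$-label, the numbers of nodes in $N$ and $N'$ carrying it agree up to $r$.
\end{enumerate}
\end{definition}

By Remark~\ref{rem: types}(1), $\approx_{r+1}$ implies $\approx_r$. The counting in (2) and (3) is handled by the next lemma.

\begin{lemma}\label{lem: count}
Let $P,P'$ be sets, each with an ideal of \emph{negligible} sets containing the finite sets. Suppose that each element of $P$ and $P'$ carries one of at most $q$ pairs $(\tau,\rho)$. Assume that the same pairs are carried by non-negligible sets in $P$ and $P'$, and that for each $\tau$ the numbers of elements with first entry $\tau$ agree up to $qr$. Then we can change second entries on a negligible subset of $P'$, assigning only pairs that occur in $P$, so that for each pair the numbers of elements carrying it agree up to $r$.
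\end{lemma}

\begin{proof}
Fix $\tau$ and consider only elements with first entry $\tau$. If there are fewer than $qr$ of them, copy the pairs along a bijection. Otherwise choose $\rho_0$ carried by at least $r$ elements of $P$, and by a non-negligible set if possible. First assign $\rho_0$ to all elements of $P'$ whose pair is carried by a negligible set. At least $qr$ elements of $P'$ now carry $\rho_0$. Then, for each $\rho\ne\rho_0$ carried by a negligible subset of $P$, say of size $n$, move $\min(n,r)$ of them from $\rho_0$ to $\rho$. At least $r$ remain.
\end{proof}

\begin{lemma}\label{lem: forth}
For all $\Sigma$ and $r\ge2$ there is $r'$ such that, for any two generic systems with $\Sigma$-valued colorings $c\approx_{r'}c'$ and each refinement $d$ of $c$, there is a refinement $d'$ of $c'$ with $d\approx_r d'$.
\end{lemma}

\begin{proof}
Given a coloring and a refinement, the \emph{pair} of a node or of an element of $Z$ consists of its $(r+1)$-label under the coloring and its $r$-label under the refinement. Let $q$ bound the number of possible pairs, and put $r'=\max(r+3,qr)$. We construct $d'$ in three steps.

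\emph{Persistent types.} Let $S_0\in\cF$ be $(r+3)$-safe for $c$ and $d$, and let $S_0'\in\cF'$ be $(r+3)$-safe for $c'$. Let $\Pi$ be the set of $(r+2)$-types persistent for $d$. For $\sigma\in\Pi$, let $\cD_\sigma$ consist of the marked nodes $(x,H)$ lying in $S_0'$ for which $c'_x$ has a refinement $u$ with $\tp_{r+2}(u,H)=\sigma$.

Every marked node lying in $S_0'$ belongs to some $\cD_\sigma$. Indeed, its $(r+3)$-type is persistent for $c'$, hence for $c$, and so equals $\tp_{r+3}(c_y,K)$ for some $(y,K)$ lying in $S_0$. By (T), we can take $\sigma=\tp_{r+2}(d_y,K)$. Also, each $\cD_\sigma$ is persistent. Indeed, $\sigma=\tp_{r+2}(d_y,K)$ for some $(y,K)$ lying in $S_0$. The type $\tp_{r+3}(c_y,K)$ is persistent for $c$, hence for $c'$, and by (T) each marked node of this type lying in $S_0'$ is in $\cD_\sigma$.

Apply (G4) to the $\cD_\sigma$ to get $M\in\cF'$ and disjoint sets $W_\sigma$. Replacing $M$ by $M\cap S_0'$ does not change $M_x$ for $x\in W_\sigma$, so we may assume that $M\subseteq S_0'$. Choose $d'$ node by node so that $\tp_{r+2}(d'_x,M_x)$ is in $\Pi$ whenever $M_x\ne\varnothing$, and equals $\sigma$ whenever $x\in W_\sigma$.

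Each $\sigma\in\Pi$ is then persistent for $d'$, and hence so is each $(r+1)$-type persistent for $d$. Conversely, let the $(r+1)$-type $\rho$ be persistent for $d'$. Then $\rho=\tp_{r+1}(d'_x,H)$ for some $(x,H)$ lying in $M$, and $\sigma=\tp_{r+2}(d'_x,M_x)$ is in $\Pi$. Given $S\in\cF$, choose $(y,K)$ lying in $S$ with $\tp_{r+2}(d_y,K)=\sigma$. By (T), there is a nonempty $K_1\subseteq K$ with $\tp_{r+1}(d_y,K_1)=\rho$. Thus, $d$ and $d'$ have the same persistent $(r+1)$-types.

In the remaining steps we alter $d'$ only over finitely many sets $W\subseteq N'$ with $h'(V'_W)$ small. Since $V'\setminus V'_W\in\cF'$, this does not change which types are persistent.

\emph{Labels on $Z'$.} The pair of an element is determined by its $(r+1)$-label under the refinement. So, by the first step and Remark~\ref{rem: types}(2), the same pairs are carried by large subsets of $Z$ and $Z'$. Lemma~\ref{lem: count} prescribes new pairs on a small subset of $Z'$. Let $E$ be the part of it that is to receive $(\tau,\rho)$, and take $W,T$ for $E$ as in (G2). For each $x\in W$ with $\tp_{r+1}(c'_x,T_x)=\tau$, replace $d'_x$ by a refinement $u$ of $c'_x$ with $\tp_r(u,T_x)=\rho$. This is possible by (T), since $(\tau,\rho)$ occurs in $Z$. Now the elements of $E$ carry $(\tau,\rho)$, and no other element of $Z'$ is affected. We do this for each pair in turn.

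\emph{Labels on $N'$.} Call $W\subseteq N$ negligible if $h(V_W)=\varnothing$, and likewise in $N'$. Finite sets are negligible by (G1). A pair is carried by a non-negligible set of nodes iff it is obtained from the pair of some $z$ by forgetting the marked set. By the second step, these pairs are the same on both sides. Lemma~\ref{lem: count} prescribes new pairs on a negligible subset of $N'$, and (T) lets us realize them node by node. This changes no label on $Z'$. Therefore, $d\approx_r d'$.
\end{proof}

\begin{proposition}\label{prop: EF}
For all $\Sigma$ and $n$ there is $r$ with the following property. If $c,c'$ are $\Sigma$-valued colorings of generic systems and all nodes in $N$ and $N'$ have one and the same $r$-label, then $(\cM,c)\equiv_n(\cM',c')$.
\end{proposition}

\begin{proof}
The atomic sentences true in $(\cM,c)$ are determined by the $2$-labels that occur in $N$ and $Z$. So Lemma~\ref{lem: forth} and induction on $n$, for all $\Sigma$ at once, give $t$ such that $c\approx_t c'$ implies $(\cM,c)\equiv_n(\cM',c')$. Put $r=t+1$, and suppose all nodes have the same $r$-label. By (T), the set of $t$-types of the marked nodes $(x,H)$ is the same for all nodes $x$ on both sides. By (G3), all these types are persistent. By Remark~\ref{rem: types}(2), those in which $H$ is a singleton label infinitely many elements of both $Z$ and $Z'$, and no other labels occur. Since $N$ and $N'$ are infinite, $c\approx_t c'$.
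\end{proof}

\section{Maximality is not first-order}

In this section we turn generic systems into spaces and complete the proof of Theorem~\ref{thm: main}. The \emph{space of a generic system} is the disjoint union $X=V\cup Z$, in which the points of $V$ are isolated and the basic neighborhoods of $z\in Z$ are the sets $\{z\}\cup S\cup s[S]$ with $S\in w_z$.

By (G1), each subset of $X$ has the form $S\cup h(T)$ with $S,T\subseteq V$. Moreover, $h(T)\subseteq h(T')$ iff $h(T\setminus T')=\varnothing$, and
\[
\cl(S\cup h(T))=S\cup h(T\cup S\cup s^{-1}[S]).
\]
Thus, the closure algebra of $X$ is interpreted in $\cM$ by formulas that do not depend on the system. Note also that a bounded $f:V\to\mathbb R$ extends continuously to $X$ iff $f$ and $f\circ s$ have the same limit along each $w_z$. We write $|j|$ for the distance from $j$ to $0$ in a cycle.

\begin{lemma}\label{lem: space}
Let $X$ be the space of a generic system for $(\ell_k)$.
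\begin{enumerate}
\item $X$ is a zero-dimensional Hausdorff space.
\item For each continuous $f:X\to[0,1]$ and $\varepsilon>0$ there is a node $x$ with $|f(x,j)-f(x,j+1)|<\varepsilon$ for all $j\in L_x$.
\item If $(\ell_k)$ is constant, then $X$ is strongly zero-dimensional.
\item If $\ell_k\to\infty$, then $X$ is not strongly zero-dimensional.
\item Deleting finitely many levels leaves a generic system whose space is homeomorphic to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). By (G1), each $V_{N_k}$ is clopen and discrete, so $X$ is $T_1$ and the points of $V$ are clopen. For $z\in Z$, (G2) gives $W$ with $h(V_W)=\{z\}$. The basic neighborhoods of $z$ with $S\subseteq V_W$ are clopen.

(2). The set $\{v\in V\mid|f(v)-f(s(v))|<\varepsilon\}$ is in every $w_z$, so (G3) applies.

(3). Let $\ell_k=\ell$ for all $k$, and let $f:X\to[0,1]$ be continuous. For each node $x$, one of the intervals $(\frac i{\ell+1},\frac{i+1}{\ell+1})$, $0\le i\le\ell$, contains no value $f(x,j)$. Let $g(x,j)$ be its midpoint for all $j$. Since $g\circ s=g$, the function $g$ extends continuously to $X$, with values in $(0,1)$. We have $|f-g|\ge\frac1{2(\ell+1)}$ on $V$, and hence on $X$. Therefore, the set where $f<g$ is clopen, contains $f^{-1}(0)$, and misses $f^{-1}(1)$.

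(4). For $x\in N_k$, let $f(x,j)=|j|/\lfloor\ell_k/2\rfloor$. By (G1), $f$ extends continuously to $X$. It takes the values $0$ and $1$ on each cycle $\{x\}\times L_x$. By (2), the characteristic function of a clopen set is constant on some cycle. So no clopen set separates $f^{-1}(0)$ from $f^{-1}(1)$.

(5). By (G1), the ultrafilters restrict to the remaining levels, and (G1)--(G4) are inherited. The deleted part of $X$ is clopen and discrete, and can be absorbed into any remaining $V_{N_k}$, since all levels have the same infinite cardinality.
\end{proof}

\begin{theorem}\label{thm: not FO}
Assume \emph{(H)}. There are elementarily equivalent de Vries extensions $\alpha$ and $\alpha'$ such that $\alpha$ is maximal and $\alpha'$ is not. Consequently, no set of first-order sentences defines $\Mdeve$ within $\deve$.
\end{theorem}

\begin{proof}
Since there are finitely many $r$-types for each $r$, a diagonal argument gives $2\le m_0<m_1<\cdots$ such that for each $r$ the uncolored cycles of length $m_k$, $k\ge r$, have the same $r$-type. Using Theorem~\ref{thm: generic}, let $X_\infty$ be the space of a generic system for $(m_k)$, and let $X_k$ be the space of a generic system for the constant sequence with value $m_k$. Put
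\[
X=\bigoplus\nolimits_{k\in\omega}X_k\quad\mbox{and}\quad X'=X_\infty\oplus X.
\]
By Lemma~\ref{lem: space}, both spaces are zero-dimensional Hausdorff, $X$ is strongly zero-dimensional, and $X'$ is not.

Fix $n$. By Proposition~\ref{prop: EF}, Lemma~\ref{lem: space}(5), and the interpretation of the closure algebra in $\cM$, there is $r$ such that $X_\infty\equiv_n X_k$ for all $k\ge r$. Match the summands of $X'$ with those of $X$ by sending $X_k$ to $X_k$ for $k<r$, $X_\infty$ to $X_r$, and $X_k$ to $X_{k+1}$ for $k\ge r$. This shows that $X'\equiv_n X$. Thus, the closure algebras of $X$ and $X'$ are elementarily equivalent.

Compactify each of $X$ and $X'$ by the Stone space of its algebra of clopen sets, and let $\alpha$ and $\alpha'$ be the resulting de Vries extensions. In each of them, $a\prec a'$ iff some clopen set lies between $a$ and $a'$. So they are interpreted in the two closure algebras by the same formulas, and hence are elementarily equivalent. By Lemma~\ref{lem: max}, such an extension is maximal iff the space is strongly zero-dimensional. Therefore, $\alpha$ is maximal and $\alpha'$ is not.
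\end{proof}

\begin{remark}
The extension $\alpha'$ is weakly Urysohn because $\alpha$ is. So under (H) the assumption on $X$ in Theorem~\ref{thm: weak} cannot be dropped.
\end{remark}

One might hope to avoid the problem by forgetting the proximity and describing completely regular spaces through their closure algebras. We show that this fails too. Adding a point at infinity beyond longer and longer chains is a classical way to destroy complete regularity (see, e.g., \cite{Jon74}).

\begin{theorem}
Assume \emph{(H)}. There are regular Hausdorff spaces $T^+$ and $T^-$ with elementarily equivalent closure algebras, and hence elementarily equivalent lattices of open sets, such that $T^+$ is completely regular and $T^-$ is not.
\end{theorem}

\begin{proof}
For $m,q\ge1$, define $f$ on the cycle of length $2mq$ by $f(j)=|j|/q$, and color the cycle by $c=\lfloor f\rfloor\in\{0,\dots,m\}$. In the space of a generic system made of such cycles, with $m$ fixed, put $S_i=\{v\mid c(v)\ge i\}$ and
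\[
O_{m,i}=S_i\cup h(S_i\cap s^{-1}[S_i])\qquad(i\ge1).
\]
These sets are open, are definable in $(\cM,c)$, and are empty for $i>m$. Since the colors of adjacent vertices differ by at most $1$, we have $\cl(O_{m,i+1})\subseteq O_{m,i}$.

For each $m$, take a large $r$ and choose $q_0<q_1<\cdots$ for which the colored cycles have the same $r$-type. Let $X_m^+$ and $X_m^-$ be the spaces of generic systems for $(2mq_k)$ and for the constant sequence $2mq_0$. By Proposition~\ref{prop: EF}, if $r$ is large enough, then $X_m^+\equiv_m X_m^-$, even after the predicates ``$S$ meets $O_{m,i}$'' are added to the closure algebras.

Let $P$ be the sum of $\aleph_0$ copies of each $X_m^+$ and each $X_m^-$. Form $T^\pm$ by adding a point $\infty$ to the open subspace $P\oplus\bigoplus_m X_m^\pm$, with basic neighborhoods
\[
U_i=\{\infty\}\cup\bigcup\nolimits_m O_{m,i}\qquad(i\ge1),
\]
where $O_{m,i}$ is taken in $X_m^\pm$. The summands remain clopen and $\cl(U_{i+1})\subseteq U_i$, so $T^\pm$ is regular Hausdorff.

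By (G1), $f$ extends continuously to each $X_m^+$, and $f\ge i$ on $O_{m,i}$ while $f\le i$ off $O_{m,i}$. Let $g_i$ be $\min(1,\max(0,f-i))$ on each $X_m^+$, be $0$ on $P$, and be $1$ at $\infty$. Then $g_i$ is $1$ on $U_{i+1}$, is $0$ off $U_i$, and is continuous. Since the summands are zero-dimensional, $T^+$ is completely regular.

Suppose that $g:T^-\to[0,1]$ is continuous, $g(\infty)=1$, and $g=0$ off $U_1$. Then $g>\frac12$ on some $U_m$. Each cycle of $X_m^-$ has vertices of colors $0$ and $m$, so $g$ varies by more than $\frac12$ on it. As these cycles have a fixed length, this contradicts Lemma~\ref{lem: space}(2). Thus, $T^-$ is not completely regular.

Finally, fix $n$. The summands $X_m^\pm$ with $m<n$ miss $U_n$ and can be absorbed into $P$. Then $\infty\in\cl(S)$ iff $\infty\in S$ or for each $i$ the set $S$ meets $O_{m,i}$ for some $m\ge n$. So the second player wins the game with $n$ rounds by copying moves on $P\cup\{\infty\}$ and using winning strategies on the $X_m^\pm$ with $m\ge n$. Therefore, $T^+\equiv_n T^-$.
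\end{proof}

\begin{remark}
Hypothesis (H) was used only in Theorem~\ref{thm: generic}. Besides asking whether it is needed, it is natural to ask whether maximality is first-order among locally compact de Vries extensions, and whether it becomes definable in general if quantifiers over round ideals are allowed. Our results do not settle these questions.
\end{remark}

\end{document}
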